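\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calm}{\mathcal M}
\newcommand{\cals}{\mathcal S}
\newcommand{\calg}{\mathcal G}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[A short proof of the non-autonomous inertial manifold theorem]{A short proof of the invariant and inertial manifold theorem for non-autonomous dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Czaja, Kalita and Oliveira-Sousa on non-autonomous invariant and inertial manifolds, under the same gap condition and with the same constants. One estimate of the Lyapunov--Perron operator, used with two exponential weights, yields the manifold, its optimal Lipschitz constant and the growth of solutions on it. The rate of attraction is computed on a single short time step. No cone condition, iterative improvement of constants or Gronwall estimate is needed. The first estimate also gives the stable manifold and $C^1$ regularity.
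\end{abstract}
\maketitle

\section{Introduction}
This article concerns the semilinear equation
$$
u_t=A(t)u+f(t,u)
$$
in a Banach space $X$. Its linear part has an exponential splitting with projections $Q(t)$, the maps $f(t,\cdot)$ are globally Lipschitz, and $T(t,\tau)$ denotes the solution operator. We look for an \textit{invariant manifold}, that is, for uniformly Lipschitz graphs
$$
\calm(t)=\{\phi+\Sigma(t,\phi)\colon \phi\in Q(t)X\}
$$
such that $T(t,\tau)\calm(\tau)=\calm(t)$ and the distance of other solutions to $\calm(t)$ obeys an exponential bound. When this bound decays, one speaks of an \textit{inertial manifold}.

Inertial manifolds were introduced by Foias, Sell and Temam \cite{FST}. They are usually constructed by the graph transform, as in \cite{MPS}, or by the Lyapunov--Perron method, as in \cite{FST,Henry}. The sharp form of the \textit{spectral gap} condition for their existence is due to Miklav\v{c}i\v{c} \cite{Miklavcic} and Romanov \cite{Romanov}. Casta\~neda and Rosa \cite{CR} and Latushkin and Layton \cite{LL} reached optimal conditions with a Lyapunov--Perron operator acting on single trajectories; see \cite{Chen} for another approach. For self-adjoint operators in Hilbert spaces, a brief proof is presented in Zelik's survey \cite{Zelik}. It consists of a contraction in a weighted $L^2$ space, a passage from $L^2$ to pointwise bounds, and a second contraction for exponential tracking. It relies on the Hilbert structure and does not provide the explicit constants considered here.

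Non-autonomous problems were treated by Koksch and Siegmund \cite{KS} and by Carvalho, Lappicy, Moreira and Oliveira-Sousa \cite{CLMO}. The result we reprove is the main theorem of Czaja, Kalita and Oliveira-Sousa \cite[Theorem 3.1]{CKO}. Its gap condition involves a monotone norm on $\R^2$ and contains the sharp condition as a special case. Most of the proof in \cite{CKO} comes after the fixed point argument. A cone condition gives a first Lipschitz constant, which is then improved in infinitely many steps, and the growth and attraction bounds require a further series of Gronwall estimates.

We keep the norms and the fixed point operator of \cite{CKO}, and replace that later part by two observations. The first is that the operator, which contracts for the weight $e^{\sigma t}$ given by the gap condition, is still nonexpansive for a critical weight $e^{\alpha t}$ with $\alpha<\sigma$. It is so jointly in the trajectory and in the datum, provided that their suitably scaled distances are combined by a maximum rather than by a sum. Hence all Picard iterates already have the final Lipschitz constant and growth rate. The second observation is that the attraction estimate has the constant $1$ in front of the exponential. It is therefore enough to prove it to first order on a short time interval, where each integral can be bounded by the length of the interval times a supremum.

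The latter step is modelled on the one-step attraction estimate for invariant graphs of maps, see for instance \cite{NS}, and the comparison solution used in it is that of \cite{Henry,CLMO,CKO}. Our proof of smoothness condenses the one in \cite{CKO} and rests on the classical idea of giving up a little of the exponential weight \cite{VvG}. No result of the works cited above is used in the proofs.

Section~\ref{sec:setup} lists the assumptions. The main result, Theorem~\ref{thm:main}, is stated and proved in Section~\ref{sec:lip}. Sections~\ref{sec:stable} and~\ref{sec:c1} are not needed for it. They show that the theorems of \cite{CKO} on the stable manifold and on smoothness follow from the same estimate.

\section{Setting and assumptions}\label{sec:setup}

\subsection{Linear process and exponential splitting.}
Let $(X,\norm{\cdot})$ be a Banach space. The operators $A(t)$ enter only through the linear evolution process $\{L(t,\tau)\colon t\geq\tau\}\subset\mathcal L(X)$ that they generate. Thus $L(t,t)=I$, $L(t,s)L(s,\tau)=L(t,\tau)$ for $t\geq s\geq\tau$, and $(t,\tau)\mapsto L(t,\tau)x$ is continuous for every $x\in X$.

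We assume an \textit{exponential splitting} with constants $M\geq1$, $\gamma>\rho$ and projections $Q(t)\in\mathcal L(X)$. This means that for $t\geq\tau$ we have $Q(t)L(t,\tau)=L(t,\tau)Q(\tau)$, the map $L(t,\tau)\colon Q(\tau)X\to Q(t)X$ is an isomorphism with inverse $L(\tau,t)$, and
\begin{equation}\label{e:split}
\norm{L(\tau,t)Q(t)}\leq Me^{\rho(t-\tau)},\qquad \norm{L(t,\tau)(I-Q(\tau))}\leq Me^{-\gamma(t-\tau)}.
\end{equation}
The process is locally bounded by the uniform boundedness principle. For $t,s\in[a,b]$ we have $L(t,s)Q(s)=L(t,a)[L(a,b)Q(b)]L(b,s)$, so $L(t,s)Q(s)$ is strongly continuous in $(t,s)\in\R^2$.

\subsection{Adapted norms.}
Fix a norm $\Gamma$ on $\R^2$ which is nondecreasing in each variable on $[0,\infty)^2$. Every admissible norm of \cite{CKO}, including the maximum norm, is of this kind. For $x\in X$ put
\begin{gather*}
|x|_{N(\tau)}=\sup_{t\leq\tau}e^{\rho(t-\tau)}\norm{L(t,\tau)Q(\tau)x},\qquad
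|x|_{S(\tau)}=\sup_{t\geq\tau}e^{\gamma(t-\tau)}\norm{L(t,\tau)(I-Q(\tau))x},\\
\norm{x}_\tau=\Gamma\big(|x|_{N(\tau)},|x|_{S(\tau)}\big).
\end{gather*}
These are the norms of \cite{CKO}, with the projections built in to shorten the notation. By \eqref{e:split},
\begin{equation}\label{e:equiv}
\norm{Q(\tau)x}\leq|x|_{N(\tau)}\leq M\norm{x},\qquad \norm{(I-Q(\tau))x}\leq|x|_{S(\tau)}\leq M\norm{x},
\end{equation}
so the norms $\norm{\cdot}_\tau$ are equivalent to $\norm{\cdot}$ uniformly in $\tau$. Restricting the ranges of the suprema gives
\begin{equation}\label{e:adapted}
\begin{aligned}
|L(t,s)Q(s)x|_{N(t)}&\leq e^{\rho(s-t)}|x|_{N(s)}&&\text{for } t\leq s,\\
|L(t,s)(I-Q(s))x|_{S(t)}&\leq e^{\gamma(s-t)}|x|_{S(s)}&&\text{for } t\geq s.
\end{aligned}
\end{equation}

\subsection{Nonlinearity and nonlinear process.}
Let $f\colon\R\times X\to X$ be continuous with $f(t,0)=0$, and let $L_1,L_2>0$ be such that for all $t\in\R$ and $u,v\in X$
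\begin{equation}\label{e:lip}
|f(t,u)-f(t,v)|_{N(t)}\leq L_1\norm{u-v}_t,\qquad |f(t,u)-f(t,v)|_{S(t)}\leq L_2\norm{u-v}_t.
\end{equation}
As usual for a Lipschitz nonlinearity, $u(t)=T(t,\tau)\eta$ is the unique continuous solution of
\begin{equation}\label{e:vcf}
u(t)=L(t,\tau)\eta+\int_\tau^tL(t,s)f(s,u(s))\,ds,\qquad t\geq\tau.
\end{equation}
A function $z$ on an interval is a \textit{solution} if $z(t)=T(t,r)z(r)$ whenever $r\leq t$, and it is \textit{global} if the interval is $\R$. Project \eqref{e:vcf} and invert the linear process on the range of $Q$. This shows that a continuous $z$ is a solution if and only if for all $r\leq t$
\begin{align}
Q(r)z(r)&=L(r,t)Q(t)z(t)-\int_r^tL(r,s)Q(s)f(s,z(s))\,ds,\label{e:q}\\
(I-Q(t))z(t)&=L(t,r)(I-Q(r))z(r)+\int_r^tL(t,s)(I-Q(s))f(s,z(s))\,ds.\label{e:p}
\end{align}

\subsection{The gap condition and its critical exponents.}\label{ss:gap}
For $\mu\in(\rho,\gamma)$ let
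$$
g(\mu)=\Gamma\Big(\frac{L_1}{\mu-\rho},\frac{L_2}{\gamma-\mu}\Big),\qquad k(\mu)=\frac{L_2}{L_1}\,\frac{\mu-\rho}{\gamma-\mu}.
$$
We assume the \textit{gap condition} of \cite{CKO}:
\begin{equation}\label{e:gap}
g(\sigma)<1\quad\text{for some }\sigma\in(\rho,\gamma).
\end{equation}
The function $g$ is convex, because $\Gamma$ is convex and monotone, and it tends to infinity at $\rho$ and at $\gamma$. So it takes the value $1$ at exactly two points $\alpha,\beta$, and $\alpha<\sigma<\beta$. The function $k$ increases from $0$ to $\infty$, and by homogeneity
$$
L_1\Gamma(1,k(\mu))=(\mu-\rho)g(\mu),\qquad L_2\Gamma(1/k(\mu),1)=(\gamma-\mu)g(\mu).
$$
Adding these identities, we see that the positive roots of
\begin{equation}\label{e:kappa}
\gamma-\rho=L_1\Gamma(1,\kappa)+L_2\Gamma(1/\kappa,1)
\end{equation}
are $k(\alpha)$ and $k(\beta)$. We set $\kappa_\Sigma=k(\alpha)$ and $\kappa_\Theta=1/k(\beta)$. These numbers depend only on $\gamma,\rho,L_1,L_2,\Gamma$, and
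\begin{equation}\label{e:alpha}
0<\kappa_\Sigma<k(\sigma)<1/\kappa_\Theta,\qquad \alpha=\rho+L_1\Gamma(1,\kappa_\Sigma),\qquad \beta=\gamma-L_2\Gamma(\kappa_\Theta,1).
\end{equation}

\section{Existence of Lipschitz invariant and inertial manifolds}\label{sec:lip}

\subsection{Main result.}
The following is \cite[Theorem 3.1]{CKO}. Its proof occupies the rest of the section.

\begin{thm}\label{thm:main}
Under the assumptions of Section~\ref{sec:setup}, the sets
$$
\calm(t)=\Big\{z(t)\colon z\text{ is a global solution and }\sup_{r\leq t}e^{\sigma r}\norm{z(r)}_r<\infty\Big\}
$$
satisfy $T(t,\tau)\calm(\tau)=\calm(t)$ for $t\geq\tau$ and have the following properties.
\begin{enumerate}
\item[(I)] There is $\Sigma\colon\R\times X\to X$ such that $\calm(\tau)=P_\Sigma(\tau)X$, where $P_\Sigma(\tau)\eta=Q(\tau)\eta+\Sigma(\tau,\eta)$. For $\tau\in\R$ and $\eta,\tilde\eta\in X$,
\begin{gather*}
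\Sigma(\tau,\eta)=\Sigma(\tau,Q(\tau)\eta)=(I-Q(\tau))\Sigma(\tau,\eta),\qquad\Sigma(\tau,0)=0,\\
|\Sigma(\tau,\eta)-\Sigma(\tau,\tilde\eta)|_{S(\tau)}\leq\kappa_\Sigma|Q(\tau)(\eta-\tilde\eta)|_{N(\tau)}.
\end{gather*}
Here $\kappa_\Sigma$ is the smaller positive root of \eqref{e:kappa}, and $\kappa_\Sigma<\frac{L_2}{L_1}\frac{\sigma-\rho}{\gamma-\sigma}$.
\item[(II)] For $\eta\in\calm(\tau)$ there is exactly one global solution $z$ with $z(\tau)=\eta$ and $z(t)\in\calm(t)$ for all $t$. It satisfies
$$
\norm{z(t)}_t\leq\frac{\Gamma(1,\kappa_\Sigma)}{\Gamma(1,0)}e^{-(\rho+L_1\Gamma(1,\kappa_\Sigma))(t-\tau)}\norm{\eta}_\tau\quad\text{for }t\leq\tau.
$$
\item[(III)] For $\eta\in X$ and $t\geq\tau$,
$$
|T(t,\tau)\eta-P_\Sigma(t)T(t,\tau)\eta|_{S(t)}\leq e^{-\omega(t-\tau)}|\eta-P_\Sigma(\tau)\eta|_{S(\tau)},
$$
where
$$
\omega=\gamma-\frac{(\gamma-\rho)L_2\Gamma(0,1)}{\gamma-\rho-L_1\Gamma(1,\kappa_\Sigma)}\in(\rho,\gamma).
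$$
\item[(IV)] For every bounded $G\subset X$ there is $C_G>0$ such that
$$
\dist(T(t,\tau)G,\calm(t))\leq C_Ge^{-\omega(t-\tau)}\quad\text{for all }t\geq\tau,
$$
where $\dist(A,B)=\sup_{a\in A}\inf_{b\in B}\norm{a-b}$.
\end{enumerate}
In particular, if $\omega>0$, then the manifold attracts bounded sets exponentially, both forward and pullback, and is thus an inertial manifold.
\end{thm}

Uniqueness in (II) refers to solutions within the manifold, as it does in \cite[Section 3.5]{CKO}.

\subsection{Fixed point argument.}
Fix $\tau\in\R$. For $\mu\in(\rho,\gamma)$ let $E_\mu$ be the Banach space of continuous functions $z\colon(-\infty,\tau]\to X$ with
$$
\norm{z}_{E_\mu}=\sup_{t\leq\tau}e^{\mu(t-\tau)}\norm{z(t)}_t<\infty.
$$
For $\eta\in X$ and $z\in E_\mu$ define
$$
H_\eta z(t)=L(t,\tau)Q(\tau)\eta-\int_t^\tau L(t,s)Q(s)f(s,z(s))\,ds+\int_{-\infty}^tL(t,s)(I-Q(s))f(s,z(s))\,ds.
$$
The last integral converges since $\mu<\gamma$, and $H_\eta z$ is continuous by dominated convergence. The formula does not involve $\mu$, and the next estimate holds for every weight.

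\begin{lem}\label{lem:key}
Let $\mu\in(\rho,\gamma)$ and $m\geq0$. Suppose that $z,\tilde z\in E_\mu$ and $\eta,\tilde\eta\in X$ satisfy
$$
\norm{z-\tilde z}_{E_\mu}\leq m\quad\text{and}\quad|\eta-\tilde\eta|_{N(\tau)}\leq\frac{L_1m}{\mu-\rho}.
$$
Then $w=H_\eta z-H_{\tilde\eta}\tilde z$ satisfies $\norm{w}_{E_\mu}\leq g(\mu)m$ and $|w(\tau)|_{S(\tau)}\leq\frac{L_2m}{\gamma-\mu}$.
\end{lem}

\begin{proof}
By \eqref{e:adapted} and \eqref{e:lip}, for $t\leq\tau$,
\begin{align*}
|w(t)|_{N(t)}&\leq\frac{L_1m}{\mu-\rho}e^{\rho(\tau-t)}+L_1m\int_t^\tau e^{\rho(s-t)}e^{\mu(\tau-s)}\,ds=\frac{L_1m}{\mu-\rho}e^{\mu(\tau-t)},\\
|w(t)|_{S(t)}&\leq L_2m\int_{-\infty}^te^{\gamma(s-t)}e^{\mu(\tau-s)}\,ds=\frac{L_2m}{\gamma-\mu}e^{\mu(\tau-t)}.
\end{align*}
It remains to apply $\Gamma$ to this pair of bounds.
\end{proof}

\begin{lem}\label{lem:fixed}
For every $\eta\in X$ there is exactly one solution $z_{\tau,\eta}\in E_\sigma$ with $Q(\tau)z_{\tau,\eta}(\tau)=Q(\tau)\eta$. It is the limit in $E_\sigma$ of the iterates $H_\eta^n0$.
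\end{lem}

\begin{proof}
Since $H_00=0$, Lemma~\ref{lem:key} shows that $H_\eta$ maps each $E_\mu$ into itself. With $\tilde\eta=\eta$ it shows that $H_\eta$ is a contraction of $E_\sigma$ with constant $g(\sigma)<1$. So we only have to identify the fixed points with the solutions in question.

A fixed point has $Q(\tau)z(\tau)=Q(\tau)\eta$. It satisfies \eqref{e:q} and \eqref{e:p}, as we see by writing $\int_r^\tau=\int_r^t+\int_t^\tau$ in $Q(r)H_\eta z(r)$ and $\int_{-\infty}^t=\int_{-\infty}^r+\int_r^t$ in $(I-Q(t))H_\eta z(t)$. Conversely, let $z\in E_\sigma$ be a solution with $Q(\tau)z(\tau)=Q(\tau)\eta$. Take $t=\tau$ in \eqref{e:q}, and let $r\to-\infty$ in \eqref{e:p}, where the first term on the right is $O(e^{(\gamma-\sigma)r})$. This gives the two components of $z=H_\eta z$.
\end{proof}

\subsection{The manifold as an invariant graph.}\label{ss:graph}
Call a global solution \textit{tempered} if $e^{\sigma r}\norm{z(r)}_r$ stays bounded as $r\to-\infty$. Solutions are continuous, so $\calm(t)$ is the set of values at time $t$ of tempered solutions. The class of tempered solutions does not depend on $t$, whence $T(t,\tau)\calm(\tau)=\calm(t)$.

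Continue $z_{\tau,\eta}$ to $t>\tau$ by the process $T$. By Lemma~\ref{lem:fixed} it is the only tempered solution with $Q(\tau)z(\tau)=Q(\tau)\eta$. Hence, with
$$
\Sigma(\tau,\eta)=(I-Q(\tau))z_{\tau,\eta}(\tau),
$$
we have $P_\Sigma(\tau)\eta=z_{\tau,\eta}(\tau)$ and $\calm(\tau)=P_\Sigma(\tau)X$, and $P_\Sigma(\tau)$ is the identity on $\calm(\tau)$. The identities for $\Sigma$ in (I) hold because $z_{\tau,\eta}=z_{\tau,Q(\tau)\eta}$ and $z_{\tau,0}=0$.

\subsection{Lipschitz constant and controlled growth.}
We now use Lemma~\ref{lem:key} with the critical exponent $\alpha$.

\begin{lem}\label{lem:crit}
For $\eta,\tilde\eta\in X$ and $t\leq\tau$,
\begin{align}
\norm{z_{\tau,\eta}(t)-z_{\tau,\tilde\eta}(t)}_t&\leq\Gamma(1,\kappa_\Sigma)e^{\alpha(\tau-t)}|\eta-\tilde\eta|_{N(\tau)},\label{e:growth}\\
|\Sigma(\tau,\eta)-\Sigma(\tau,\tilde\eta)|_{S(\tau)}&\leq\kappa_\Sigma|\eta-\tilde\eta|_{N(\tau)}.\label{e:sigmalip}
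\end{align}
\end{lem}

\begin{proof}
Let $m=\frac{\alpha-\rho}{L_1}|\eta-\tilde\eta|_{N(\tau)}=\Gamma(1,\kappa_\Sigma)|\eta-\tilde\eta|_{N(\tau)}$ and $w_n=H_\eta^n0-H_{\tilde\eta}^n0$. Since $w_0=0$ and $g(\alpha)=1$, Lemma~\ref{lem:key} gives by induction
$$
\norm{w_n}_{E_\alpha}\leq m\quad\text{and}\quad|w_n(\tau)|_{S(\tau)}\leq\frac{L_2m}{\gamma-\alpha}=\kappa_\Sigma|\eta-\tilde\eta|_{N(\tau)}.
$$
By Lemma~\ref{lem:fixed}, $w_n(t)\to z_{\tau,\eta}(t)-z_{\tau,\tilde\eta}(t)$ for each $t\leq\tau$, and both bounds pass to the limit.
\end{proof}

\subsection{Estimate of the distance to the manifold.}
Put $K=L_2+\kappa_\Sigma L_1$.

\begin{lem}\label{lem:dist}
Let $u(t)=T(t,\tau)\eta$ and $d(t)=e^{\gamma t}|u(t)-P_\Sigma(t)u(t)|_{S(t)}$. Then
$$
d(t)\leq e^{K\Gamma(0,1)(t-\tau)}d(\tau)\quad\text{for }t\geq\tau.
$$
\end{lem}

\begin{proof}
Consider an interval $[a,b]\subset[\tau,\infty)$ of length $h<1/\Gamma(L_1,K)$. Let
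$$
z=z_{b,u(b)},\qquad w=u-z,\qquad m=\sup_{a\leq t\leq b}e^{\gamma t}\norm{w(t)}_t<\infty.
$$
We subtract the formulas \eqref{e:q}, \eqref{e:p} for $u$ and $z$ and estimate by \eqref{e:adapted}, \eqref{e:lip}. Let $t\in[a,b]$. Since $Q(b)w(b)=0$, formula \eqref{e:q} on $[t,b]$ gives
\begin{equation}\label{e:stepN}
e^{\gamma t}|w(t)|_{N(t)}\leq L_1m\int_t^be^{(\gamma-\rho)(t-s)}\,ds\leq L_1hm.
\end{equation}
As $z(a)=P_\Sigma(a)z(a)$, the triangle inequality, \eqref{e:sigmalip} and \eqref{e:stepN} yield
$$
e^{\gamma a}|w(a)|_{S(a)}\leq d(a)+e^{\gamma a}|\Sigma(a,u(a))-\Sigma(a,z(a))|_{S(a)}\leq d(a)+\kappa_\Sigma L_1hm.
$$
Formula \eqref{e:p} on $[a,t]$ then gives
\begin{equation}\label{e:stepS}
e^{\gamma t}|w(t)|_{S(t)}\leq e^{\gamma a}|w(a)|_{S(a)}+L_2hm\leq d(a)+Khm.
\end{equation}
Applying $\Gamma$ to \eqref{e:stepN} and \eqref{e:stepS}, we obtain $m\leq\Gamma(0,1)d(a)+\Gamma(L_1,K)hm$. For $t=b$ the left-hand side of \eqref{e:stepS} equals $d(b)$, because $z(b)=P_\Sigma(b)u(b)$. Therefore
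$$
d(b)\leq\Big(1+\frac{K\Gamma(0,1)h}{1-\Gamma(L_1,K)h}\Big)d(a).
$$
Given $t>\tau$, apply this on $n$ consecutive intervals of length $h=(t-\tau)/n$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Invariance and (I) are contained in Subsections~\ref{ss:gap} and~\ref{ss:graph} and in \eqref{e:sigmalip}.

For $\eta\in\calm(\tau)$, the solution $z_{\tau,\eta}$ passes through $\eta$ and stays in the manifold. The bound in (II) follows from \eqref{e:growth} with $\tilde\eta=0$, from \eqref{e:alpha}, and from $\Gamma(1,0)|\eta|_{N(\tau)}\leq\norm{\eta}_\tau$. Let $z$ be any global solution in the manifold with $z(\tau)=\eta$, and let $r\leq\tau$. Since $z(r)\in\calm(r)$, the solution $z$ agrees on $[r,\infty)$ with a tempered one. That solution equals $\eta$ at time $\tau$, so it is $z_{\tau,\eta}$. As $r$ is arbitrary, $z=z_{\tau,\eta}$.

From $\kappa_\Sigma=k(\alpha)$ we get $K=L_2\frac{\gamma-\rho}{\gamma-\alpha}$. Thus $\omega=\gamma-K\Gamma(0,1)$ by \eqref{e:alpha}, and the estimate in (III) is Lemma~\ref{lem:dist}. Moreover $0<L_2\Gamma(0,1)\leq(\gamma-\sigma)g(\sigma)<\gamma-\alpha$, which means that $\rho<\omega<\gamma$.

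Finally, $T(t,\tau)\eta-P_\Sigma(t)T(t,\tau)\eta$ lies in the kernel of $Q(t)$. So \eqref{e:equiv}, (III) and \eqref{e:sigmalip} give
$$
\norm{T(t,\tau)\eta-P_\Sigma(t)T(t,\tau)\eta}\leq e^{-\omega(t-\tau)}\big(|\eta|_{S(\tau)}+\kappa_\Sigma|\eta|_{N(\tau)}\big)\leq M(1+\kappa_\Sigma)\norm{\eta}e^{-\omega(t-\tau)},
$$
and (IV) follows.
\end{proof}

\begin{rem}
Neither $\kappa_\Sigma$ nor $\alpha$ can be lowered in Lemma~\ref{lem:crit}, whatever the norm $\Gamma$. Indeed, the planar system
$$
x'=-\rho x-L_1\Gamma(|x|,|y|),\qquad y'=-\gamma y+L_2\Gamma(|x|,|y|)
$$
satisfies our assumptions with $Q(t)(x,y)=(x,0)$, and $e^{-\alpha t}(1,\kappa_\Sigma)$ is a tempered solution.
\end{rem}

\section{The stable manifold}\label{sec:stable}
The other critical exponent, $\beta$, gives \cite[Theorem 4.1]{CKO}.

\begin{thm}
Under the assumptions of Section~\ref{sec:setup}, the sets
$$
\cals(\tau)=\Big\{\eta\in X\colon\sup_{t\geq\tau}e^{\sigma t}\norm{T(t,\tau)\eta}_t<\infty\Big\}
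$$
satisfy $T(t,\tau)\cals(\tau)\subset\cals(t)$ for $t\geq\tau$. They have the form $\cals(\tau)=\{\Theta(\tau,\eta)+(I-Q(\tau))\eta\colon\eta\in X\}$, where $\Theta(\tau,\eta)=\Theta(\tau,(I-Q(\tau))\eta)=Q(\tau)\Theta(\tau,\eta)$ and $\Theta(\tau,0)=0$. With $\kappa_\Theta$ and $\beta$ from Subsection~\ref{ss:gap},
\begin{align*}
|\Theta(\tau,\eta)-\Theta(\tau,\tilde\eta)|_{N(\tau)}&\leq\kappa_\Theta|\eta-\tilde\eta|_{S(\tau)}&&\text{for }\eta,\tilde\eta\in X,\\
\norm{T(t,\tau)\eta}_t&\leq\frac{\Gamma(\kappa_\Theta,1)}{\Gamma(0,1)}e^{-\beta(t-\tau)}\norm{\eta}_\tau&&\text{for }\eta\in\cals(\tau),\ t\geq\tau.
\end{align*}
\end{thm}

\begin{proof}
Positive invariance is clear from the definition. Define $F_\mu$ like $E_\mu$, but on $[\tau,\infty)$, and let
$$
J_\eta z(t)=L(t,\tau)(I-Q(\tau))\eta+\int_\tau^tL(t,s)(I-Q(s))f(s,z(s))\,ds-\int_t^\infty L(t,s)Q(s)f(s,z(s))\,ds.
$$
If $\norm{z-\tilde z}_{F_\mu}\leq m$ and $|\eta-\tilde\eta|_{S(\tau)}\leq\frac{L_2m}{\gamma-\mu}$, then $w=J_\eta z-J_{\tilde\eta}\tilde z$ satisfies
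\begin{align*}
|w(t)|_{N(t)}&\leq L_1m\int_t^\infty e^{\rho(s-t)}e^{\mu(\tau-s)}\,ds=\frac{L_1m}{\mu-\rho}e^{\mu(\tau-t)},\\
|w(t)|_{S(t)}&\leq\frac{L_2m}{\gamma-\mu}e^{\gamma(\tau-t)}+L_2m\int_\tau^te^{\gamma(s-t)}e^{\mu(\tau-s)}\,ds=\frac{L_2m}{\gamma-\mu}e^{\mu(\tau-t)},
\end{align*}
so $\norm{w}_{F_\mu}\leq g(\mu)m$. Hence $J_\eta$ is a contraction of $F_\sigma$. Its fixed point $y_\eta$ is the only solution in $F_\sigma$ with $(I-Q(\tau))(y_\eta(\tau)-\eta)=0$. This is seen as in Lemma~\ref{lem:fixed}, now with $r=\tau$ in \eqref{e:p} and $t\to\infty$ in \eqref{e:q}. Setting $\Theta(\tau,\eta)=Q(\tau)y_\eta(\tau)$, we obtain the graph representation and the identities for $\Theta$.

Next take $\mu=\beta$ and $m=\frac{\gamma-\beta}{L_2}|\eta-\tilde\eta|_{S(\tau)}=\Gamma(\kappa_\Theta,1)|\eta-\tilde\eta|_{S(\tau)}$. Since $g(\beta)=1$, the two bounds above hold by induction for $J_\eta^n0-J_{\tilde\eta}^n0$, and hence for $y_\eta-y_{\tilde\eta}$. The first of them at $t=\tau$ is the Lipschitz estimate. For $\tilde\eta=0$ they give $\norm{y_\eta}_{F_\beta}\leq m$, and the last assertion follows from $\Gamma(0,1)|\eta|_{S(\tau)}\leq\norm{\eta}_\tau$.
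\end{proof}

\section{Differentiable and \texorpdfstring{$C^1$}{C1} invariant manifolds}\label{sec:c1}
The strict inequality $\alpha<\sigma$ gives both \cite[Theorem 5.1]{CKO} and \cite[Theorem 6.1]{CKO}.

\begin{thm}
In addition to the assumptions of Section~\ref{sec:setup}, let $f(t,\cdot)$ be Fr\'echet differentiable for every $t$. Then $\Sigma(\tau,\cdot)$ is Fr\'echet differentiable, and for $h\in X$
$$
D_\eta\Sigma(\tau,\eta)h=\int_{-\infty}^\tau L(\tau,s)(I-Q(s))Df(s,z_{\tau,\eta}(s))D_\eta[z_{\tau,\eta}(s)]h\,ds.
$$
If $Df(t,\cdot)\colon X\to\mathcal L(X)$ is continuous for every $t$, then so is $D_\eta\Sigma(\tau,\cdot)$.
\end{thm}

\begin{proof}
Fix $\tau$. Write $z_\eta=z_{\tau,\eta}$, $B_\eta(s)=Df(s,z_\eta(s))$ and $H_\eta z=L(\cdot,\tau)Q(\tau)\eta+\calg f(\cdot,z)$, so that $\calg$ is the linear operator formed by the two integrals. For continuous $v$ we have
$$
B_\eta(s)v(s)=\lim_{n\to\infty}n\big[f(s,z_\eta(s)+v(s)/n)-f(s,z_\eta(s))\big].
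$$
Hence $B_\eta v$ is strongly measurable and $(s,x)\mapsto B_\eta(s)x$ satisfies \eqref{e:lip}. This suffices for Lemma~\ref{lem:key}, and for the iteration in Lemma~\ref{lem:crit}, with this map in place of $f$. Thus $\calg B_\eta$ has norm at most $g(\sigma)$ on $E_\sigma$, and the equation
\begin{equation}\label{e:var}
Z_\eta h=L(\cdot,\tau)Q(\tau)h+\calg B_\eta Z_\eta h
\end{equation}
defines $Z_\eta\in\mathcal L(X,E_\sigma)$. By \eqref{e:growth} and its linear counterpart, there is $C$ such that
\begin{equation}\label{e:dom}
\norm{z_{\eta+h}(s)-z_\eta(s)}+\norm{(Z_\eta h)(s)}\leq Ce^{\alpha(\tau-s)}\norm{h}\quad\text{for }s\leq\tau,\ \eta,h\in X.
\end{equation}

Suppose that $R_n\in E_\sigma$ satisfy $R_n=\calg B_\eta R_n+\calg\varphi_n$, where the $\varphi_n$ are strongly measurable, tend to zero pointwise, and are bounded by a fixed multiple of $e^{\alpha(\tau-s)}$. By \eqref{e:split} the kernel of $\calg$ has norm at most $Me^{\sigma(s-t)}$. Since $\sigma>\alpha$, dominated convergence gives
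$$
(1-g(\sigma))\norm{R_n}_{E_\sigma}\leq\norm{\calg\varphi_n}_{E_\sigma}\leq M^2\Gamma(1,1)\int_{-\infty}^\tau e^{\sigma(s-\tau)}\norm{\varphi_n(s)}\,ds\to0.
$$
We use this observation twice. First let $0\neq h_n\to0$, put $\delta_n=z_{\eta+h_n}-z_\eta$, and take
$$
R_n=\frac{\delta_n-Z_\eta h_n}{\norm{h_n}},\qquad\varphi_n=\frac{f(\cdot,z_\eta+\delta_n)-f(\cdot,z_\eta)-B_\eta\delta_n}{\norm{h_n}}.
$$
The conditions on $\varphi_n$ follow from \eqref{e:lip}, \eqref{e:dom} and the differentiability of $f(s,\cdot)$. So $\eta\mapsto z_\eta\in E_\sigma$ has the Fr\'echet derivative $Z_\eta$. Evaluating \eqref{e:var} at $\tau$ and applying $I-Q(\tau)$ gives the formula for $D_\eta\Sigma$.

Now assume that each $Df(s,\cdot)$ is continuous. For $\eta_n\to\eta$ and arbitrary $\norm{h_n}\leq1$ take
$$
R_n=(Z_{\eta_n}-Z_\eta)h_n,\qquad\varphi_n=(B_{\eta_n}-B_\eta)Z_{\eta_n}h_n.
$$
The conditions on $\varphi_n$ hold by \eqref{e:lip} and \eqref{e:dom}, since $B_{\eta_n}(s)\to B_\eta(s)$ in $\mathcal L(X)$. Hence $Z_{\eta_n}\to Z_\eta$ in $\mathcal L(X,E_\sigma)$, and $D_\eta\Sigma(\tau,\cdot)$ is continuous.
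\end{proof}

\end{document}
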